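\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigcor}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pt}{\mathrm{pt}}

\title[Poincar\'e pairs and transfers]{Poincar\'e pairs, fibrations and the composition of transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

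\begin{document}

\begin{abstract}
We give an elementary proof of the relative fibration theorem of Klein, Qin and Su: under finite domination hypotheses, the total space of a fibration is a Poincar\'e triad exactly when the base and fiber are Poincar\'e pairs. The proof includes the absolute case, due to Quinn and Gottlieb, and Wall's conjecture on the boundary of a Poincar\'e pair. Its tool is a chain complex of natural operations on singular chains. This complex detects Poincar\'e duality, and composition of operations shows that it is multiplicative in fibrations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a fibration of finitely dominated spaces, Poincar\'e duality for the total space is equivalent to Poincar\'e duality for both the base and the fiber. This statement goes back to Quinn \cite{Quinn}. Gottlieb \cite{Gottlieb} proved it using manifolds, and Klein \cite{Klein} proved it using equivariant spectra.

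The version with boundaries is the theorem that motivated the paper \cite{KQS} of Klein, Qin and Su. They reduce it to the absolute case by means of manifold thickenings, spherical fibrations and doubling, and they settle a conjecture of Wall on the way. Bianchi, Hilman, Kirstein and Kremer \cite{BHKK} have since derived a generalization from a duality theory for pairs of $\infty$-categories. Here we prove the relative theorem directly, using singular chains, one spectral sequence and induction on cells. The absolute case is not assumed.

We use the definitions of \cite{KQS}, which follow Wall \cite{Wall}. An \emph{orientation system} is a local system of infinite cyclic groups. Given a pair $(X,Y)$, an orientation system $\cO$ on $X$ and a class $z\in H_n(X,Y;\cO)$, there are cap products
\begin{align}
z\cap\colon\ & H^{*}(X;\cB)\longrightarrow H_{n-*}(X,Y;\cO\otimes\cB),\label{d1}\\
z\cap\colon\ & H^{*}(X,Y;\cB)\longrightarrow H_{n-*}(X;\cO\otimes\cB),\label{d2}\\
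\partial z\cap\colon\ & H^{*}(Y;\mathcal G)\longrightarrow H_{n-1-*}(Y;\cO\otimes\mathcal G).\label{d3}
\end{align}
We say that one of these \emph{holds} if it is an isomorphism in every degree, for every local system $\cB$ on $X$, respectively $\mathcal G$ on $Y$.

\begin{definition}
If all three hold, then $(X,Y)$ is a \emph{Poincar\'e pair} of dimension $n$ with \emph{fundamental class} $z$. When $Y=\emptyset$, we call $X$ a \emph{Poincar\'e space}.

A triad $(X;Y_1,Y_2)$ is a \emph{Poincar\'e triad} of dimension $n$ if the couple $\{Y_1,Y_2\}$ is excisive for homology with local coefficients, $(X,Y_1\cup Y_2)$ is a Poincar\'e pair of dimension $n$, and the fundamental classes of $Y_1\cup Y_2$ restrict by excision to fundamental classes making each $(Y_i,Y_1\cap Y_2)$ a Poincar\'e pair of dimension $n-1$. Conditions on empty spaces are vacuous.
\end{definition}

A space, pair or triad is \emph{finitely dominated} if it is a homotopy retract of a finite CW complex, pair or triad. The first two results concern redundancy in the definition.

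\begin{bigthm}[Equivalence]\label{thm_eqv}
If $X$ and $Y$ are finitely dominated, then for any $\cO$ and $z$, \eqref{d1} holds if and only if \eqref{d2} holds.
\end{bigthm}

\begin{bigcor}[Wall's Conjecture]\label{cor_Wall}
Let $X$ and $Y$ be finitely dominated, and let $z\in H_n(X,Y;\cO)$ satisfy \eqref{d1} or \eqref{d2}. If $Y$ is a Poincar\'e space of dimension $n-1$, then $(X,Y)$ is a Poincar\'e pair with fundamental class $z$.
\end{bigcor}

The main theorem is the following.

\begin{bigthm}[Fibration]\label{thm_fib}
Let $(B,\partial B)$ and $(F,\partial F)$ be finitely dominated pairs, with $B$ connected and $F$ nonempty. Let $(E,\partial_1E)\to B$ be a pair of Serre fibrations with fiber $(F,\partial F)$. Put $\partial_2E=E|_{\partial B}$, and suppose that the triad $(E;\partial_1E,\partial_2E)$ is finitely dominated.

This triad is a Poincar\'e triad if and only if $(B,\partial B)$ and $(F,\partial F)$ are Poincar\'e pairs. In that case its dimension is the sum of theirs.
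\end{bigthm}

\begin{remark}
These statements are Theorem B, Corollary C and Theorem G of \cite{KQS}. There $\partial_1E\to E$ is also required to be a closed cofibration, which we shall not need.
\end{remark}

Here is the idea. By a \emph{transfer} for a fibration $W\to X$ we mean a natural rule that turns chains on a space $V$ over $X$ into chains on $V\times_XW$. Let $D(X,Y)$ be the complex of those transfers for the path fibration which vanish over $Y$. A transfer can be evaluated on a cycle. This generalizes the cap product, and shows that \eqref{d2} holds for some $\cO$ and $z$ exactly when $D(X,Y)$ has total homology $\Z$. Transfers can also be composed. This gives an explicit quasi-isomorphism
\[
D(F,\partial F)\otimes D(B,\partial B)\simeq D(E,\partial_1E\cup\partial_2E).
\]
Both directions of Theorem \ref{thm_fib} then come from the K\"unneth formula. The plan of detecting duality by a multiplicative invariant is that of \cite{Klein}. The simplification lies in the choice of invariant.

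\begin{out}
Section \ref{sec_pre} fixes conventions and records two standard lemmas. Transfers are introduced in Section \ref{sec_tr}. Section \ref{sec_dual} proves Theorem \ref{thm_eqv}, Corollary \ref{cor_Wall} and the criterion for duality. Section \ref{sec_fib} proves the product formula and Theorem \ref{thm_fib}. Section \ref{sec_hist} discusses earlier work.
\end{out}

\section{Preliminaries}\label{sec_pre}

We replace spaces by their singular complexes and work with simplicial sets \cite{GJ}. We write $C(V)$ for the unnormalized chain complex of $V$. A pair of simplicial sets is called finitely dominated if the realizations of both members are.

Call a map $W\to X$ \emph{sharp} if the functor $-\times_XW$ preserves weak equivalences between simplicial sets over $X$ (the term is from \cite{Rezk}). Kan fibrations and product projections are sharp, and so are composites and pullbacks of sharp maps. The fibers of a sharp map are its homotopy fibers.

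\subsection{Finiteness}\label{sec_fin}
For connected $X$, let $\tilde X$ be the universal cover, $\tilde Y$ the preimage of $Y$, and $\Lambda=\Z[\pi_1X]$. If $X$ is finitely dominated, then $C(\tilde X)$ is chain equivalent to a bounded complex of finitely generated projective $\Lambda$-modules \cite{Wall0,Ranicki85}. If $Y$ is finitely dominated too, the same follows for $C(\tilde Y)$ by extension of scalars from the components of $Y$, and hence for $C(\tilde X,\tilde Y)$. In particular, for a finitely dominated pair the functors $H^p(X,Y;-)$ commute with directed colimits and vanish for large $p$.

\subsection{Two lemmas}
A \emph{homology theory over $S$} will mean a functor $\Phi$ from simplicial sets over $S$ to chain complexes with the following properties: $\Phi(\emptyset)=0$; weak equivalences go to quasi-isomorphisms; $H_*\Phi$ commutes with directed unions; and each pushout along an inclusion $A\subset V$ gives an exact sequence
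\[
0\to\Phi(A)\to\Phi(V)\oplus\Phi(U)\to\Phi(V\cup_AU)\to0 .
\]
The mapping cone of a natural map of homology theories is again one.

\begin{lemma}\label{lem_cell}
\begin{enumerate}
\item A natural map of homology theories over $S$ is a quasi-isomorphism if it is one at each vertex of $S$.
\item Let $S$ be a simply connected Kan complex with a vertex $v$. If $H_j\Phi(v)=0$ for $j<i$, then $H_j\Phi(v)\to H_j\Phi(S)$ is an isomorphism for $j\le i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define relative groups by mapping cones. Suppose that $H_j\Phi$ vanishes at all vertices for $j<i$. For a simplex $\Delta^m\to S$ and a horn $L\subset\Delta^m$, we have
\[
H_j\Phi(\Delta^m,\partial\Delta^m)\cong H_{j-1}\Phi(\partial\Delta^m,L)\cong H_{j-1}\Phi(\Delta^{m-1},\partial\Delta^{m-1}),
\]
so this group vanishes for $j<i+m$. Attach simplices one at a time and pass to the union. It follows that $H_j\Phi(V,U)=0$ for $j<i+c$ whenever the nondegenerate simplices of $V$ outside $U$ have dimension at least $c$.

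For (1), apply this to the mapping cone, with $U=\emptyset$ and $i$ arbitrary. In (2), the hypothesis spreads along edges to all vertices. Take $U=v$, $c=2$, and $V\simeq S$ a minimal subcomplex containing $v$.
\end{proof}

\begin{lemma}\label{lem_tensor}
Let $A$ and $A'$ be complexes of torsion-free abelian groups. Then $A\otimes A'$ has total homology $\Z$ if and only if both $A$ and $A'$ do. In that case the degrees add.
\end{lemma}

\begin{proof}
Let $M$ and $N$ be the total homology groups of $A$ and $A'$. The K\"unneth formula embeds $M\otimes N$ in $H_*(A\otimes A')$ with torsion cokernel $\operatorname{Tor}(M,N)$. This gives the ``if'' part and the statement on degrees.

Conversely, if $H_*(A\otimes A')\cong\Z$, then $M\otimes N\cong\Z$. Tensoring with a suitable element of $N$ gives a nonzero map $M\to\Z$, so $\Z$ is a summand of $M$. Then $N$ is a nonzero summand of $M\otimes N$, so $N\cong\Z$. By symmetry $M\cong\Z$.
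\end{proof}

\section{Transfers}\label{sec_tr}

\begin{definition}
Let $(X,Y)$ be a pair and $W\to X$ a map. A \emph{transfer} of degree $k\in\Z$ is a family of homomorphisms of graded groups
\[
\varphi\colon C_*(V)\longrightarrow C_{*+k}(V\times_XW),
\]
natural in the simplicial set $V$ over $X$, and equal to zero whenever $V$ maps into $Y$. Transfers form a chain complex $T(X,Y;W)$, with differential $d\varphi=\partial\varphi-(-1)^k\varphi\partial$.
\end{definition}

Transfers restrict along any map $(X',Y')\to(X,Y)$. We keep the letter $W$ for its pullback to $X'$, and we omit $Y$ when it is empty.

A transfer is freely determined by its values on the top simplex of $\Delta^p$, for the various $\sigma\colon\Delta^p\to X$ not lying in $Y$. Thus
\begin{equation}\label{eq_prod}
T_k(X,Y;W)=\prod_{p\ge0}\ \prod_{\sigma\in X_p\setminus Y_p}C_{p+k}(\sigma^*W).
\end{equation}
In particular $T$ is torsion-free. The formula also shows that a pushout along an inclusion, in either $X$ or $W$, gives a short exact Mayer--Vietoris sequence, and that for $A\subset X$ the sequence
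\begin{equation}\label{eq_ses}
0\to T(X,A\cup Y;W)\to T(X,Y;W)\to T(A,A\cap Y;W)\to0
\end{equation}
is exact.

The basic example is the cap product. If $X$ is connected, then $C(V\times_X\tilde X)=C(V;\Lambda)$. So capping with a cochain in $C^m(X,Y;\Lambda)$ is a transfer of degree $-m$ for $\tilde X\to X$. With the Koszul sign in the coboundary, this defines a chain map
\begin{equation}\label{eq_cap}
C^{-*}(X,Y;\Lambda)\longrightarrow T(X,Y;\tilde X).
\end{equation}

\begin{lemma}\label{lem_T}
\begin{enumerate}
\item Let $W\to X$ be sharp. A weak equivalence of pairs $(X',Y')\to(X,Y)$ induces a quasi-isomorphism on $T$. So does a weak equivalence $W\to W'$ over $X$, if $W'\to X$ is sharp.
\item The map \eqref{eq_cap} is a quasi-isomorphism.
\item Let $(X,Y)$ be finitely dominated, and let $W\to S\times X$ be a Kan fibration. Put $W_V=V\times_SW$. Then $V\mapsto T(X,Y;W_V)$ is a homology theory over $S$, and the homology of each value is bounded below.
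\end{enumerate}
\end{lemma}

\begin{proof}
Filter $T=T^{(0)}\supset T^{(1)}\supset\cdots$, where $T^{(p)}$ consists of the transfers that vanish on chains of degree less than $p$. By \eqref{eq_prod}, this filtration is complete, and the first page of its spectral sequence is
\[
E_1^{p,q}=\prod_{\sigma\in X_p\setminus Y_p}H_q(\sigma^*W),
\]
in total degree $q-p$. Up to sign, $d_1$ is the alternating sum over faces. For sharp $W\to X$, the groups $H_q(\sigma^*W)$ form the local system $\mathcal H_q$ of homology groups of the fibers. Hence
\[
E_2^{p,q}=H^p(X,Y;\mathcal H_q).
\]
A map of complete, exhaustively filtered complexes which is an isomorphism on some page is a quasi-isomorphism \cite[thm.~5.5.11]{Weibel}. The maps in (1) are isomorphisms on $E_2$. The map in (2) is an isomorphism on $E_1$, when cochains are filtered by degree.

In (3), the composites $W_V\to V\times X\to X$ and $W\to S\times X\to S$ are sharp, so (1) gives invariance under weak equivalences in $V$. The Mayer--Vietoris property holds because $V\mapsto W_V$ preserves inclusions and pushouts. By \S\ref{sec_fin}, $E_2$ lies in a range $0\le p\le N$ independent of $V$. The spectral sequence therefore converges, giving a filtration of $H_*T$ with $N+1$ steps and quotients $E_\infty$ \cite[thm.~5.5.10]{Weibel}. So $H_jT=0$ for $j<-N$, and $H_*T$ commutes with directed unions because $E_2$ does.
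\end{proof}

\begin{definition}
For a vertex $x$ of $X$, choose a Kan fibration $P\to X$ with $P$ contractible and $x$ in its image. Set
\[
D_x(X,Y)=T(X,Y;P).
\]
\end{definition}

Any two choices of $P$ are related by a weak equivalence over $X$. By Lemma \ref{lem_T}(1), they give quasi-isomorphic complexes. Only the component of $x$ contributes to \eqref{eq_prod}, and we drop $x$ from the notation when $X$ is connected.

\section{Poincar\'e Duality}\label{sec_dual}

\begin{proof}[Proof of Theorem \ref{thm_eqv}]
We may assume that $X$ is connected. Put $C=C(\tilde X)$ and $C'=C(\tilde X,\tilde Y)$. We pass between left and right $\Lambda$-modules by the involution twisted by $\cO$, and write $(-)^*=\Hom_\Lambda(-,\Lambda)$.

The Alexander--Whitney diagonal and its transpose are naturally chain homotopic, by acyclic models \cite{EM}. Being natural, the homotopy respects deck transformations and $\tilde Y$. So the two diagonals send $z$ to the same class $\xi\in H_n(C'\otimes_\Lambda C)$. Up to sign, \eqref{d2} evaluates a cochain on the first factor of $\xi$, and \eqref{d1} evaluates a cochain on the second.

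By \S\ref{sec_fin}, we may replace $C$ and $C'$ by bounded complexes of finitely generated projectives. A cycle representing $\xi$ is then a chain map $f\colon(C')^*\to C$ of degree $n$. The maps \eqref{d2} and \eqref{d1} are obtained by tensoring the coefficients with $f$ and with its transpose $f^*\colon C^*\to C'$. Since a quasi-isomorphism of bounded projective complexes is a chain equivalence,
\begin{equation}\label{eq_Lambda}
\eqref{d2}\text{ holds}\iff\eqref{d2}\text{ holds for }\cB=\Lambda\iff f\text{ is a chain equivalence}.
\end{equation}
The same applies to \eqref{d1} and $f^*$. Finally, $f$ is a chain equivalence if and only if $f^*$ is.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem_unique}
Let $Y$ be a connected Poincar\'e space with fundamental class $y\in H_m(Y;\cO)$. Let $\cO'$ be an orientation system, and suppose that $y'\ne0$ generates $H_m(Y;\cO')$. Then some isomorphism $\cO\to\cO'$ takes $y$ to $y'$.
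\end{lemma}

\begin{proof}
By duality, $\alpha\mapsto\alpha_*y$ is an isomorphism from $\Hom(\cO,\cO')=H^0(Y;\cO^{-1}\otimes\cO')$ to $H_m(Y;\cO')$. If $\Hom(\cO,\cO')$ is nonzero, it is infinite cyclic and its generators are isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Wall}]
Both \eqref{d1} and \eqref{d2} hold, by Theorem \ref{thm_eqv}. The five lemma shows that $\partial z\cap\colon H^0(Y;\Z)\to H_{n-1}(Y;\cO)$ is an isomorphism. So on each component of $Y$, the class $\partial z$ is a nonzero generator. It is a fundamental class by Lemma \ref{lem_unique}.
\end{proof}

Call $(X,Y)$ \emph{$n$-dual} if \eqref{d2} holds for some $\cO$ and some $z\in H_n(X,Y;\cO)$. For finitely dominated pairs this can be checked on each component of $X$, and Corollary \ref{cor_Wall} says:
\begin{equation}\label{eq_Wall}
\begin{gathered}
(X,Y)\text{ is a Poincar\'e pair of dimension }n\\
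\iff (X,Y)\text{ is $n$-dual and }(Y,\emptyset)\text{ is $(n-1)$-dual}.
\end{gathered}
\end{equation}

\begin{proposition}[Criterion]\label{prop_crit}
Let $(X,Y)$ be finitely dominated, with $X$ a connected Kan complex. Then $(X,Y)$ is $n$-dual if and only if the homology of $D(X,Y)$ is $\Z$ in degree $-n$ and zero elsewhere.
\end{proposition}

\begin{proof}
Let $W=\tilde X^{\Delta^1}$, fibered over $\tilde X\times X$ by the initial point and the image of the final point. By Lemma \ref{lem_T}(3), $\Phi(V)=T(X,Y;W_V)$ is a homology theory over $\tilde X$. For a vertex $v$, the path space $W_v$ is contractible. For $V=\tilde X$, the constant paths give a weak equivalence $\tilde X\to W$ over $X$. So Lemma \ref{lem_T}(1) and (2) give
\[
\Phi(v)=D(X,Y),\qquad H_{-m}\Phi(\tilde X)=H^m(X,Y;\Lambda).
\]

An orientation system $\cO$ on $X$ is constant over each simplex, so transfers act on chains with coefficients in $\cO$. A relative cycle $z\in C_n(X,Y;\cO)$ therefore gives a map of homology theories, of degree $n$,
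\[
\epsilon\colon\Phi(V)\longrightarrow C(W_V;\cO),\qquad\varphi\longmapsto\varphi(z).
\]
By the definition of \eqref{eq_cap}, at $V=\tilde X$ it induces the map \eqref{d2} with $\cB=\Lambda$.

Suppose that $z$ satisfies \eqref{d2}. Then the cone of $\epsilon$ is acyclic at $\tilde X$. Its homology at $v$ is bounded below, and a lowest nonzero group would survive to $\tilde X$ by Lemma \ref{lem_cell}(2). So the cone is acyclic at $v$, and $H_jD(X,Y)\cong H_{j+n}(\pt)$.

Conversely, suppose that $D(X,Y)$ has the stated homology. By Lemma \ref{lem_cell}(2), $H^m(X,Y;\Lambda)$ vanishes for $m>n$ and is infinite cyclic for $m=n$. Let $\cO$ be the right $\Lambda$-module $H^n(X,Y;\Lambda)$. Replace $C(\tilde X,\tilde Y)$ by a bounded complex $C'$ of finitely generated projectives. Its dual is exact above degree $n$, so after splitting off a contractible summand we may assume that $C'_m=0$ for $m>n$. Then
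\begin{align*}
H_n(X,Y;\cO)&=\ker\bigl(\cO\otimes_\Lambda C'_n\to\cO\otimes_\Lambda C'_{n-1}\bigr)\\
&=\Hom_\Lambda\bigl(H^n(X,Y;\Lambda),\cO\bigr),
\end{align*}
where a cycle acts on cocycles by evaluation. Let $z$ correspond to the identity. This means that $z\cap\colon H^n(X,Y;\Lambda)\to H_0(X;\cO\otimes\Lambda)=\cO$ is an isomorphism.

Thus $\epsilon$ is an isomorphism on $H_{-n}$ at $\tilde X$. It is then an isomorphism on $H_{-n}$ at every vertex $v$, since $H_{-n}\Phi(v)\cong H_{-n}\Phi(\tilde X)$ and $H_0(W_v;\cO)\cong H_0(W;\cO)$. At $v$ neither side has any other homology. By Lemma \ref{lem_cell}(1), $\epsilon$ is a quasi-isomorphism at $\tilde X$. Now \eqref{d2} holds by \eqref{eq_Lambda}.
\end{proof}

In particular, a nonempty finitely dominated pair of spaces is $n$-dual for at most one $n$.

\section{Fibrations}\label{sec_fib}

Throughout this section we assume the hypotheses of Theorem \ref{thm_fib} and pass to singular complexes. Put $\partial_0E=\partial_1E\cap\partial_2E$, and let $\partial E=\partial_1E\cup\partial_2E$ be the union of the two singular complexes.

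The inclusion of $\partial E$ in the singular complex of the topological union is a weak equivalence. Indeed, this is true for a CW triad, and the property passes to homotopy retracts of triads. So the couple $\{\partial_1E,\partial_2E\}$ is excisive, and we need not distinguish the two unions. The domination of the triad also restricts to dominations of $\partial E$ and of each $\partial_iE$.

\begin{proposition}[Product Formula]\label{prop_prod}
For each vertex $e$ of $F$, the complexes $D_e(F,\partial F)\otimes D(B,\partial B)$ and $D_e(E,\partial E)$ are quasi-isomorphic.
\end{proposition}

\begin{proof}
Choose a Kan fibration $P\to B$ with $P$ contractible, and put
\[
(E',\partial E')=(P\times_BE,\ P\times_B\partial_1E).
\]
Each vertex $t\in P$, lying over $b\in B$, gives an inclusion
\[
i_t\colon(F_b,\partial F_b)\longrightarrow(E',\partial E')
\]
of the fiber over $b$. It is a weak equivalence because $P$ is contractible. Use one such inclusion to regard $F$ as a subcomplex of $E'$.

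Choose a Kan fibration $W\to E'$ with $W$ contractible and $e$ in its image. Then $W|_F$ is contractible, and $W\to E'\to E$ is a Kan fibration. By Lemma \ref{lem_T}(1),
\[
D':=T(E',\partial E';W)\simeq D_e(F,\partial F),\qquad T(E,\partial E;W)=D_e(E,\partial E).
\]

For a map $K\to B$, let $(E_K,\partial_1E_K)$ be the pullback of $(E,\partial_1E)$. Given $\varphi\in T(K;P)$, $\psi\in D'$ and $U\to E_K$, form the composite
\[
C(U)\xrightarrow{\ \varphi\ }C(U\times_BP)=C(U\times_EE')\xrightarrow{\ \psi\ }C(U\times_EW).
\]
If $U$ maps into $\partial_1E_K$, then $U\times_EE'$ maps into $\partial E'$, and the composite is zero. So composition is a chain map, natural in $K$,
\[
\mu_K\colon D'\otimes T(K;P)\longrightarrow T(E_K,\partial_1E_K;W).
\]
It suffices to prove that $\mu_B$ and $\mu_{\partial B}$ are quasi-isomorphisms. For then, by \eqref{eq_ses} and the five lemma, so is the map between the kernels of restriction,
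\[
D'\otimes T(B,\partial B;P)\longrightarrow T(E,\partial E;W).
\]

\smallskip
\noindent\emph{Step 1: $K$ is a vertex $b$.}
Let $\Omega$ be the fiber of $P$ over $b$. The part of $E'$ over $b$ is $\Omega\times F_b$. For $V\to\Omega$, let $W_V$ be the pullback of $W$ to $V\times F_b$. The same composition, now through $C(V\times U)$, gives a natural map
\[
D'\otimes T(\pt;V)\longrightarrow T(F_b,\partial F_b;W_V),
\]
which is $\mu_b$ when $V=\Omega$. Both sides are homology theories over $\Omega$ by Lemma \ref{lem_T}(3), since $(F_b,\partial F_b)$ is finitely dominated and $D'$ is torsion-free.

Let $V$ be a vertex $t$. By Lemma \ref{lem_T}(2), the homology of $T(\pt;\pt)$ is $\Z$, generated by the identity transfer. Our map sends $\psi\otimes\mathrm{id}$ to the restriction of $\psi$ along $i_t$. So it is a quasi-isomorphism at $t$, by Lemma \ref{lem_T}(1). By Lemma \ref{lem_cell}(1), $\mu_b$ is a quasi-isomorphism.

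\smallskip
\noindent\emph{Step 2: $K$ is finite.}
As functors of $K$, both sides of $\mu_K$ take weak equivalences to quasi-isomorphisms, and take the attachment of a simplex to a Mayer--Vietoris sequence. Step 1 therefore covers $K=\Delta^m$. Induction on the dimension and on the number of nondegenerate simplices covers every finite $K$.

\smallskip
\noindent\emph{Step 3: $K$ is $B$ or $\partial B$.}
Choose a domination $K_0\to K$ with $K_0$ finite. Factor it as a weak equivalence $K_0\to K_1$ followed by a Kan fibration $K_1\to K$. This fibration has a section up to homotopy, and hence a section. So $\mu_K$ is a retract of $\mu_{K_1}$, which is a quasi-isomorphism because $\mu_{K_0}$ is.
\end{proof}

\begin{corollary}\label{cor_prod}
The pair $(E,\partial E)$ is $n$-dual if and only if $(B,\partial B)$ is $r$-dual and $(F,\partial F)$ is $s$-dual for some $r,s$ with $r+s=n$.
\end{corollary}

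\begin{proof}
Every component of $E$ meets $F$. Apply Proposition \ref{prop_prod}, Lemma \ref{lem_tensor} and Proposition \ref{prop_crit} at each vertex $e\in F$. The number $r$ does not depend on $e$, so neither does $s=n-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fib}]
Corollary \ref{cor_prod} applies to each row of the following table. We treat the components of $\partial B$ separately, and omit any row whose base or fiber is empty.
\[
\begin{array}{c|c|c}
\text{total pair}&\text{base}&\text{fiber}\\ \hline
(E,\partial E)&(B,\partial B)&(F,\partial F)\\
(\partial_1E,\partial_0E)&(B,\partial B)&(\partial F,\emptyset)\\
(\partial_2E,\partial_0E)&(\partial B,\emptyset)&(F,\partial F)\\
(\partial_0E,\emptyset)&(\partial B,\emptyset)&(\partial F,\emptyset)
\end{array}
\]

Suppose that the triad is Poincar\'e of dimension $n$. By the first row, $(B,\partial B)$ is $r$-dual and $(F,\partial F)$ is $s$-dual, with $r+s=n$. By the second row, $\partial F$ is $(s-1)$-dual. By the third, $\partial B$ is $(r-1)$-dual. So \eqref{eq_Wall} shows that the base and fiber are Poincar\'e pairs of dimensions $r$ and $s$.

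Conversely, suppose that they are, and put $n=r+s$. The four total pairs are then dual in dimensions $n$, $n-1$, $n-1$ and $n-2$. By \eqref{eq_Wall}, $(\partial_iE,\partial_0E)$ is a Poincar\'e pair for $i=1,2$. Let $c_i$ be a chain representing a fundamental class, with coefficients in $\cO_i$.

It remains to glue these two pairs. By Lemma \ref{lem_unique}, there is an isomorphism $\cO_1\cong\cO_2$ over $\partial_0E$ taking $[\partial c_1]$ to $-[\partial c_2]$. Use it to form an orientation system $\cO$ on $\partial E$. After we change $c_1$ by a chain in $\partial_0E$, the sum $c=c_1+c_2$ is a cycle. For any coefficients on $\partial E$, cap product with $c$ maps the first of the exact sequences
\begin{gather*}
0\to C^*(\partial_1E,\partial_0E)\to C^*(\partial E)\to C^*(\partial_2E)\to0,\\
0\to C_*(\partial_1E)\to C_*(\partial E)\to C_*(\partial_2E,\partial_0E)\to0
\end{gather*}
to the second, whose coefficients are twisted by $\cO$. The outer maps are the quasi-isomorphisms $c_1\cap$ and $c_2\cap$. Hence $\partial E$ is a Poincar\'e space of dimension $n-1$ with fundamental class $[c]$. By \eqref{eq_Wall}, $(E,\partial E)$ is a Poincar\'e pair of dimension $n$.

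Finally, Lemma \ref{lem_unique} shows that every fundamental class of $\partial E$ is the image of $[c]$ under an isomorphism of orientation systems. It therefore restricts to fundamental classes of both pieces. Thus the triad is Poincar\'e of dimension $r+s$.
\end{proof}

\section{Historical Remarks}\label{sec_hist}

The closest earlier argument is Klein's proof of the absolute theorem \cite{Klein}. He shows, by means of a norm map for equivariant spectra, that his dualizing spectrum detects Poincar\'e duality and is multiplicative for suitable extensions of topological groups. The complex $D(X,Y)$ is a relative, chain-level analogue of that spectrum, and Propositions \ref{prop_crit} and \ref{prop_prod} are the analogues of those two results. The same pattern occurs for Poincar\'e duality groups \cite{Bieri} and for Gorenstein spaces \cite{FHT,FH}. Duality with coefficients in chains on the loop space is treated in \cite{DGI}.

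The proof in \cite{BHKK} also rests on a factorization of dualizing objects. It obtains this from Morita theory for $\infty$-categories parametrized over an $\infty$-topos, and it requires a comparison of the resulting notion of duality with Wall's. Its conclusion is more general than Theorem \ref{thm_fib}, as it covers all ads and other categories of coefficients.

The contribution of the present paper is the use of transfers as the model. With this model the duality map is $\varphi\mapsto\varphi(z)$ and the product map is $\psi\otimes\varphi\mapsto\psi\varphi$. Both are strictly natural chain maps, so both can be tested on cells, and the first visibly extends the classical cap product. A boundary enters only as a vanishing condition, and a disconnected fiber needs no separate treatment. This removes the thickenings, the recognition of spherical fibrations, the doubling and covering theorems, and the appeal to the absolute case that are used in \cite{KQS}. Defining classes as operations compatible with base change, and multiplying them by composition, is an idea from the operational bivariant theories of Fulton and MacPherson \cite{FM}. Formula \eqref{eq_prod} is the representability that underlies acyclic models \cite{EM}.

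Three auxiliary arguments are not new. The symmetry used for Theorem \ref{thm_eqv} is standard in algebraic surgery \cite{Ranicki80}; here it replaces the thickening argument of \cite{KQS}. The passage from Theorem \ref{thm_eqv} to Corollary \ref{cor_Wall} is the one in \cite{KQS}. The gluing at the end of Section \ref{sec_fib} is a case of Wall's sum theorem \cite[thm.~2.1]{Wall}.

\end{document}
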